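\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hPi}{\widehat{\Pi}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
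\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{expl}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\title{Cylinders in Fano--Mukai fourfolds of genus five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every smooth complete intersection of three quadrics in $\bP^7$ that contains a plane has an open subset isomorphic to $\bG_m^2\times\bA^2$. Thus cylindrical Fano--Mukai fourfolds of genus five exist, which settles the genus five case of a question of Prokhorov and Zaidenberg. For a general fourfold of this kind, the special automorphism group of the affine cone acts infinitely transitively on an open set containing the complement of the cone over the plane.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

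A \emph{cylinder} in a projective variety is a Zariski open subset of the form $Z\times\bA^1$ with $Z$ an affine variety. Cylinders connect projective and affine geometry. By a criterion of Kishimoto, Prokhorov, and Zaidenberg \cite{KPZ13}, a smooth projective variety of Picard rank one contains a cylinder exactly when its affine cone admits a non-trivial action of the additive group $\bG_a$. Such a variety is Fano, and in dimension at most four it is rational. Deciding which Fano varieties are cylindrical is the subject of the survey \cite{CPPZ21}.

In dimension four, much of the work on this problem concerns \emph{Fano--Mukai fourfolds}. These are the smooth Fano fourfolds $X$ with $\Pic X=\bZ H$ and $-K_X=2H$. They are classified by their genus $g=\frac12H^4+1$, which satisfies $2\leq g\leq 10$ \cite{Muk89}. The following is known about their cylinders.
\begin{enumerate}
\item Prokhorov and Zaidenberg constructed cylindrical examples of each genus $g\geq 7$ \cite{PZ16,PZ17}. They left open the question of cylindricity in lower genus \cite[Section 6]{PZ17}.
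\item All Fano--Mukai fourfolds of genus $g\geq 7$ were later shown to be cylindrical \cite{PZ18,HHT22,HT22}. The flexibility of their affine cones is studied in \cite{PZ20,HT22}.
\item Hang, Hoff, and Truong found cylindrical examples of genus $6$, namely Gushel--Mukai fourfolds containing a $\tau$-quadric surface \cite{HHT22}.
\end{enumerate}
The Fano--Mukai fourfolds of genus $5$ are the smooth complete intersections of three quadrics in $\bP^7$. To our knowledge, none of them was known to be cylindrical. In this paper we construct cylindrical examples and study the automorphisms of their cones.

\subsection{Main results}
We work over $\bC$. Our first result answers the existence question in genus $5$.

\begin{thm}\label{t:cylinder}
Let $X\subset\bP^7$ be a smooth complete intersection of three quadrics. If $X$ contains a plane, then $X$ has a Zariski open subset isomorphic to $\bG_m^2\times\bA^2$. In particular, $X$ is cylindrical.
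\end{thm}

The theorem makes no generality assumption. The fourfolds to which it applies form a family of codimension $3$ among all smooth intersections of three quadrics in $\bP^7$; see Section \ref{s:family}.

The affine cone $\hX\subset\bA^8$ therefore has a non-trivial $\bG_a$-action. Our second result shows that it usually has many. Let $\SAut(\hX)$ be the subgroup of $\Aut(\hX)$ generated by all $\bG_a$-actions. If $\Pi\subset X$ is a plane, then projection from $\Pi$ is a birational map $X\dashrightarrow\bP^4$. It determines a cubic threefold $W\subset\bP^4$ (Definition \ref{d:cubic}), which is always singular and in general has six singular points.

\begin{thm}\label{t:orbit}
Let $X\subset\bP^7$ be a smooth complete intersection of three quadrics containing a plane $\Pi$. Assume that the cubic $W$ has at least two singular points. Then $\SAut(\hX)$ has an open orbit $O\subset\hX$ satisfying the following.
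\begin{enumerate}
\item The action on $O$ is $m$-transitive for every $m\geq1$.
\item The complement $\hX\setminus O$ has codimension at least two.
\item If the singular points of $W$ span $\bP^4$, then $\hX\setminus O$ is contained in the union of the cones over $\Pi$ and over the planes of $X$ that meet $\Pi$ in a line.
\end{enumerate}
For a general pair $(X,\Pi)$, the assumption on $W$ holds and $O$ contains the complement of the cone $\hPi$ over $\Pi$.
\end{thm}

The very general fourfold of genus $5$ behaves in the opposite way, since it is irrational by a theorem of Hassett, Pirutka, and Tschinkel \cite{HPT18}. We obtain the following.

\begin{cor}\label{c:deformation}
There is a smooth projective family of Fano fourfolds of Picard rank one over an irreducible base with the following properties.
\begin{enumerate}
\item A very general fiber $X$ contains no cylinder, and $\SAut(\hX)$ is trivial.
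\item Some fibers $X$ are cylindrical, and $\SAut(\hX)$ acts infinitely transitively on the complement of a closed subset of codimension at least two.
\end{enumerate}
\end{cor}

\subsection{Sketch of proof}
In suitable coordinates, the equations of $X$ are
\[
M(y)\,x+q(y)=0,\qquad x\in\bC^3,\quad y\in\bC^5,
\]
where $M$ is a $3\times3$ matrix of linear forms and $q$ is a column of quadratic forms. Solving for $x$, as in the classical proof that $X$ is rational, identifies an open subset of $X$ with the complement of the cubic $W=\{\det M=0\}$ in $\bP^4$. The idea of finding a cylinder in the complement of a singular cubic is due to Kishimoto, Prokhorov, and Zaidenberg for threefolds \cite{KPZ14}. It was applied to fourfolds of genus at least $6$ in \cite{HHT22,HT22}, and our proof of Theorem \ref{t:cylinder} follows the same plan. We deduce from the smoothness of $X$ along $\Pi$ that $W$ is singular, and that each singular point is a double point whose tangent cone is defined by a quadratic form $\delta$ of rank at least three.

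The $\bG_a$-actions obtained in this way preserve $\det M$, so they do not suffice for Theorem \ref{t:orbit}. To find more, we invert $\delta$ instead of $\det M$. The open set $\{\delta\neq0\}\subset\hX$ turns out to be a hypersurface $uv=N$ over the complement of a quadric cone in $\bA^4$ (Proposition \ref{p:suspension}). The standard derivations on such hypersurfaces \cite{KZ99,AKZ12} show that each non-zero level set of $\delta$ lies in a single orbit. Level sets coming from different singular points of $W$ cross each other, and this produces the open orbit. The forms $\delta$ are partial derivatives of $\det M$, which lets us compute their common zeros.

\subsection{Remaining questions}
We do not classify the cylindrical fourfolds of genus $5$, and we say nothing about genus at most $4$. Rational fourfolds of genus $5$ are dense in moduli \cite{HPT18}, and we do not know whether any of them without a plane is cylindrical. We also do not know whether the orbit $O$ meets $\hPi$. Thus Theorem \ref{t:orbit} proves flexibility of the cone in codimension one, but not at every smooth point.

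\subsection{Structure of the paper}
Section \ref{s:prelim} collects background on additive group actions and cylinders. In Section \ref{s:projection}, we study the cubic $W$ and prove Theorem \ref{t:cylinder}. In Section \ref{s:orbits}, we analyze the orbits of $\SAut(\hX)$. In Section \ref{s:family}, we study the family of pairs $(X,\Pi)$ and prove Theorem \ref{t:orbit} and Corollary \ref{c:deformation}.

\section{Preliminaries}\label{s:prelim}

All varieties are defined over $\bC$ and are irreducible.

\subsection{Additive group actions}
Let $Y=\Spec R$ be an affine variety. A derivation $\partial$ of $R$ is \emph{locally nilpotent} if each element of $R$ is killed by a power of $\partial$. It suffices to check this on algebra generators. The formula $s\mapsto\exp(s\partial)$ gives a bijection between locally nilpotent derivations of $R$ and $\bG_a$-actions on $Y$.

\begin{lem}\label{l:denominators}
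Let $0\neq f\in R$, and let $\partial$ be a locally nilpotent derivation of $R[f^{-1}]$ with $\partial f=0$. Then $f^k\partial$ restricts to a locally nilpotent derivation of $R$ for $k\gg0$.
\end{lem}

\begin{proof}
For $k\gg0$, the derivation $f^k\partial$ maps a finite set of generators of $R$ into $R$. It is locally nilpotent because $(f^k\partial)^m=f^{km}\partial^m$.
\end{proof}

\begin{lem}\label{l:span}
Let $Z\subset Y$ be a smooth locally closed subvariety. Suppose that a collection of $\bG_a$-actions on $Y$ preserves $Z$ and that their vector fields span $T_pZ$ for every $p\in Z$. Then $Z$ lies in a single orbit of $\SAut(Y)$.
\end{lem}

\begin{proof}
Given $p\in Z$, choose $\partial_1,\ldots,\partial_m$ in the collection that span $T_pZ$. The morphism
\[
\bA^m\to Z,\qquad (s_1,\ldots,s_m)\mapsto \exp(s_1\partial_1)\cdots\exp(s_m\partial_m)\cdot p
\]
is smooth at the origin, so its image contains a Zariski neighborhood of $p$. Hence each orbit meets $Z$ in an open set. Since $Z$ is irreducible, only one orbit meets $Z$.
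\end{proof}

We will use the following theorem of Arzhantsev, Flenner, Kaliman, Kutzschebauch, and Zaidenberg.

\begin{thm}[{\cite[Theorem 2.2]{AFKKZ13}}]\label{t:AFKKZ}
Let $Y$ be an affine variety of dimension at least two. If $\SAut(Y)$ has an open orbit, then it acts $m$-transitively on this orbit for every $m\geq1$.
\end{thm}

\subsection{Cylinders and rationality}
The next two results are needed only for Corollary \ref{c:deformation}.

\begin{thm}[{\cite{KPZ13}, \cite[Corollaries 1.6 and 1.17]{CPPZ21}}]\label{t:criterion}
Let $X\subset\bP^n$ be a smooth projectively normal Fano fourfold of Picard rank one.
\begin{enumerate}
\item If the affine cone over $X$ has a non-trivial $\bG_a$-action, then $X$ is cylindrical.
\item If $X$ is cylindrical, then $X$ is rational.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{HPT18}]\label{t:HPT}
A very general complete intersection of three quadrics in $\bP^7$ is not stably rational.
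\end{thm}

\section{Projection from the plane}\label{s:projection}

In this section, we describe the singular points of the cubic attached to a plane in $X$. Theorem \ref{t:cylinder} follows from this description.

Throughout Sections \ref{s:projection} and \ref{s:orbits}, we fix a smooth complete intersection of three quadrics $X\subset\bP^7$ and a plane $\Pi\subset X$. Choose coordinates $(x,y)\in\bC^3\oplus\bC^5$ so that $\Pi=\{y=0\}$, and view $x$ as a column vector. The equations of $X$ are then the three entries of
\begin{equation}\label{e:equations}
M(y)\,x+q(y),
\end{equation}
where $M\colon\bC^5\to\Mat_3(\bC)$ is linear and $q$ is a column of three quadratic forms. Let $R$ be the quotient of $\bC[x,y]$ by these entries, so that $\hX=\Spec R$.

The ring $R$ is a complete intersection with an isolated singularity, hence a normal domain. Its class group is $\Pic X/\bZ H$, which vanishes by the Lefschetz theorem. Thus $R$ is factorial.

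\subsection{The determinantal cubic}
At a point $(x,0)$, the differential of \eqref{e:equations} is $(x',y')\mapsto M(y')x$. Hence the smoothness of $X$ along $\Pi$ is equivalent to the following condition:
\begin{equation}\label{e:star}
\lambda M(y)x\not\equiv0 \text{ as a linear form in $y$, for every non-zero row $\lambda$ and non-zero column $x$.}
\end{equation}

\begin{defn}\label{d:cubic}
We set $\Delta:=\det M(y)$ and $W:=\{\Delta=0\}\subset\bP^4$. For $w\in\bC^5$, we write $\delta_w:=\partial_w\Delta$ for the derivative of $\Delta$ in the direction $w$. It is a quadratic form in $y$.
\end{defn}

\begin{prop}\label{p:cubic}
The following hold.
\begin{enumerate}
\item The map $M$ is injective, and its image contains a matrix of rank one.
\item The differential of $\Delta$ vanishes at $y$ if and only if $\rk M(y)\leq1$.
\item If $\rk M(w)=1$, then the quadratic form $\delta_w$ has rank $3$ or $4$.
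\end{enumerate}
In particular, $\Delta\neq0$ and $\Sing W=\{[w]\mid \rk M(w)=1\}$ is non-empty.
\end{prop}

\begin{proof}
Let $L\subset\Mat_3(\bC)$ be the image of $M$, and let $L^\perp$ be its orthogonal for the pairing $(C,C')\mapsto\tr(CC')$. The rank one matrices are the products $x\lambda$ with $x,\lambda\neq0$, and $\tr(x\lambda M(y))=\lambda M(y)x$. So \eqref{e:star} says that $L^\perp$ contains no matrix of rank one.

The rank one matrices form the Segre fourfold $\bP^2\times\bP^2\subset\bP^8$, which meets every linear subspace of dimension at least four. Therefore $\dim L^\perp\leq4$, and so $\dim L=5$. By the same fact, $\bP(L)$ meets the Segre fourfold. This proves (1).

The differential of $\Delta$ at $y$ is $y'\mapsto\tr\big(\adj(M(y))\,M(y')\big)$. If $\rk M(y)\leq1$, then the adjugate is zero. If $\rk M(y)=2$, then the adjugate has rank one and does not lie in $L^\perp$. If $\rk M(y)=3$, then the differential takes the value $3\Delta(y)\neq0$ on $y$. This proves (2).

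For (3), we change the coordinates $x$ and the basis of the equations so that the only non-zero entry of $M(w)$ is a $1$ in position $(3,3)$. This multiplies $\Delta$ by a non-zero constant. Choose coordinates $y=(y_1,\ldots,y_4,z)$ with $w=(0,0,0,0,1)$. Then
\begin{equation}\label{e:block}
M=\begin{pmatrix}A&m\\ m'&z+m''\end{pmatrix},
\end{equation}
where $A$ is a $2\times2$ matrix and the entries of $A,m,m',m''$ are linear forms in $y_1,\ldots,y_4$. Thus
\begin{equation}\label{e:monoid}
\delta_w=\det A\qquad\text{and}\qquad\Delta=z\,\delta_w+c(y_1,\ldots,y_4)
\end{equation}
for some cubic form $c$.

Let $L_2\subset\Mat_2(\bC)$ be the image of $A$. Applying \eqref{e:star} to vectors $\lambda$ and $x$ with last entry zero shows that $L_2^\perp$ contains no matrix of rank one. Every two-dimensional space of $2\times2$ matrices contains such a matrix, so $\dim L_2^\perp\leq1$. If $L_2^\perp=0$, then $\det A$ has rank $4$. Otherwise $L_2^\perp$ is spanned by an invertible matrix $C$, and multiplication by $C$ identifies $L_2$ with the traceless matrices. The determinant has rank $3$ on the traceless matrices, which completes the proof.
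\end{proof}

\subsection{Construction of the cylinder}

\begin{proof}[Proof of Theorem \ref{t:cylinder}]
By Proposition \ref{p:cubic}, there is a vector $w$ with $\rk M(w)=1$. Take coordinates as in \eqref{e:block} and set $\delta:=\delta_w$. Since $\delta$ has rank at least three, after a linear change of $y_1,\ldots,y_4$ we may write
\[
\delta=y_1y_2+\delta'(y_3,y_4).
\]
Once $\Delta$ is inverted, the equations \eqref{e:equations} read $x=-M^{-1}q$. Hence
\[
R[\Delta^{-1}]=\bC[y_1,\ldots,y_4,z][\Delta^{-1}].
\]
After also inverting $y_1$ and $\delta$, we have $y_2=(\delta-\delta')/y_1$ and $z=(\Delta-c)/\delta$ by \eqref{e:monoid}. Therefore
\[
R[(y_1\delta\Delta)^{-1}]=\bC[y_1^{\pm1},\delta^{\pm1},\Delta^{\pm1},y_3,y_4].
\]
The elements $y_1,\delta,\Delta,y_3,y_4$ are algebraically independent, since this ring has dimension five. Taking the degree zero part gives
\[
X\setminus\{y_1\delta\Delta=0\}=\Spec\bC\Big[\big(\tfrac{\delta}{y_1^2}\big)^{\pm1},\big(\tfrac{\Delta}{y_1^3}\big)^{\pm1},\tfrac{y_3}{y_1},\tfrac{y_4}{y_1}\Big]\simeq\bG_m^2\times\bA^2.\qedhere
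\]
\end{proof}

\section{Orbits on the affine cone}\label{s:orbits}

In this section, we show that each non-zero level set of $\delta_w$ lies in a single orbit of $\SAut(\hX)$ when $[w]\in\Sing W$. We then compare the level sets for different singular points.

\subsection{Polar quadrics}

\begin{lem}\label{l:prime}
If $[w]\in\Sing W$, then $\delta_w$ is a prime element of $R$. Distinct singular points of $W$ give non-proportional elements of $R$.
\end{lem}

\begin{proof}
By \eqref{e:star}, a non-zero quadric in the ideal of $X$ has non-zero differential at every point of $\Pi$. A quadratic form in $y$ alone has zero differential along $\Pi$. Hence such forms map injectively to $R$, and in particular $\delta_w\neq0$ in $R$.

Suppose that $\delta_w$ is not prime. Since $R$ is graded and factorial, there are linear forms $\ell,\ell'$ such that $\delta_w-\ell\ell'$ lies in the ideal of $X$. The forms $\ell$ and $\ell'$ have a common zero on the plane $\Pi$, and $\delta_w-\ell\ell'$ has zero differential at that point. Thus $\delta_w=\ell\ell'$ as polynomials. This contradicts Proposition \ref{p:cubic}(3).

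Now suppose that $[w]\neq[w']$ are singular points and that $\delta_{w'}=a\delta_w$ in $R$ for some $a\in\bC$. The equality then holds for polynomials, so $\partial_e\Delta=0$, where $e:=w'-aw\neq0$. Hence $\Delta$ is invariant under translation by $e$, and its differential vanishes at $e$. Proposition \ref{p:cubic} now gives $\rk M(e)=1$ and $\partial_e\Delta\neq0$, which is a contradiction.
\end{proof}

\subsection{Level sets}
Fix $[w]\in\Sing W$ and coordinates as in \eqref{e:block}. We set
\[
\delta:=\delta_w\qquad\text{and}\qquad B:=\bC[y_1,\ldots,y_4][\delta^{-1}].
\]

\begin{prop}\label{p:suspension}
There is an isomorphism of graded $B$-algebras
\[
R[\delta^{-1}]\simeq B[u,v]/(uv-N),
\]
where $u$ and $v$ have degree one and $N\in B$ is homogeneous of degree two. Furthermore, $N\notin\bC\cdot\delta$.
\end{prop}

\begin{proof}
Write $x=(x',x_3)$ and $q=(q',q_3)$ according to the blocks of \eqref{e:block}. The matrix $A$ is invertible over $B$, so the first two equations of $X$ are equivalent to $x'=-A^{-1}(mx_3+q')$. Substituting in the third equation gives
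\[
R[\delta^{-1}]=B[z,x_3]\big/\big(ux_3+q_3-m'A^{-1}q'\big),\qquad\text{where } u:=z+m''-m'A^{-1}m.
\]
Since $u-z\in B$, we have $B[z]=B[u]$. The entries of $q$ have degree at most two in $z$, so
\[
q_3-m'A^{-1}q'=n_0+n_1u+n_2u^2
\]
with $n_i\in B$ homogeneous of degree $2-i$. Setting $v:=x_3+n_1+n_2u$ and $N:=-n_0$ gives the isomorphism.

As $R$ is a domain, $N\neq0$. If $N$ were a non-zero scalar multiple of $\delta$, then $u$ would be a unit of degree one in $R[\delta^{-1}]$. By Lemma \ref{l:prime}, the units of $R[\delta^{-1}]$ are the elements $a\delta^k$ with $a\in\bC^\times$ and $k\in\bZ$. These have even degree, so $N\notin\bC\cdot\delta$.
\end{proof}

For $t\in\bC^\times$, consider the level sets
\[
Q_t:=\{\delta=t\}\subset\bA^4\qquad\text{and}\qquad Y_t:=\{\delta=t\}\subset\hX.
\]
Both are smooth schemes. Indeed, they lie in the smooth loci of $\bA^4$ and $\hX$, and the derivative of $\delta$ along the Euler vector field equals $2t\neq0$ on them. The threefold $Q_t$ is irreducible, since $\delta$ has rank at least three. The following property of affine quadrics is well known.

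\begin{lem}\label{l:quadric}
There is a set $\Xi$ of nilpotent linear vector fields on $\bA^4$ that annihilate $\delta$ and span $T_yQ_t$ for all $t\in\bC^\times$ and $y\in Q_t$.
\end{lem}

\begin{proof}
Let $b$ be the symmetric bilinear form of $\delta$. For $e,f\in\bC^4$ with $b(e,e)=b(e,f)=0$, define
\[
\xi_{e,f}(y):=b(y,e)f-b(y,f)e.
\]
This linear map has image in the span of $e$ and $f$, sends $f$ to a multiple of $e$, and kills $e$. Hence it is nilpotent. As a vector field it annihilates $\delta$, since $b(y,\xi_{e,f}(y))=0$. Let $\Xi$ be the set of all $\xi_{e,f}$.

Fix $y\in Q_t$, so that $T_yQ_t=y^\perp$. If $e$ is isotropic and $b(y,e)\neq0$, then $\xi_{e,f}(y)=b(y,e)f$ for all $f\in y^\perp\cap e^\perp$. Thus the values of $\Xi$ at $y$ contain $y^\perp\cap e^\perp$.

Such vectors $e$ form a dense open subset of the irreducible quadric cone $\{\delta=0\}$, so they span $\bC^4$. Since $b$ has rank at least three, we can choose two of them, $e$ and $e'$, so that $b(y,\cdot)$, $b(e,\cdot)$, and $b(e',\cdot)$ are linearly independent. Then $y^\perp\cap e^\perp$ and $y^\perp\cap e'^\perp$ are distinct hyperplanes in $y^\perp$, and so they span it.
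\end{proof}

The proof of the next statement adapts the argument for suspensions in \cite{KZ99,AKZ12}. We give the details, since we need automorphisms that extend to all of $\hX$.

\begin{prop}\label{p:level}
For every $t\in\bC^\times$, the level set $Y_t$ lies in a single orbit of $\SAut(\hX)$.
\end{prop}

\begin{proof}
Each $\xi\in\Xi$ defines a locally nilpotent derivation of $B$ that kills $\delta$. Using Proposition \ref{p:suspension}, we define derivations $\xi'$ and $\xi''$ of $R[\delta^{-1}]$ by
\begin{align*}
\xi'(g)&=u\,\xi(g), & \xi'(u)&=0, & \xi'(v)&=\xi(N),\\
\xi''(g)&=v\,\xi(g), & \xi''(u)&=\xi(N), & \xi''(v)&=0,
\end{align*}
where $g\in B$. They are well defined because they kill $uv-N$. Since $(\xi')^k(g)=u^k\xi^k(g)$ and $\xi'(v)\in B$, the derivation $\xi'$ is locally nilpotent, and by symmetry so is $\xi''$. Both kill $\delta$.

By Lemma \ref{l:denominators}, the derivations $\delta^k\xi'$ and $\delta^k\xi''$ define $\bG_a$-actions on $\hX$ for $k\gg0$. These actions preserve
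\[
Y_t=\{uv=N\}\subset Q_t\times\bA^2,
\]
and their vector fields on $Y_t$ are $t^k\xi'$ and $t^k\xi''$.

For $a\in\bC^\times$, consider the slices
\[
U_a:=Y_t\cap\{u=a\}\qquad\text{and}\qquad V_a:=Y_t\cap\{v=a\}.
\]
The projection $U_a\to Q_t$ is an isomorphism. Each $\xi'$ preserves $U_a$ and corresponds to $a\xi$ under this isomorphism. By Lemmas \ref{l:span} and \ref{l:quadric}, $U_a$ lies in a single orbit. The same holds for $V_a$.

We claim that $N$ is not constant on $Q_t$. If it were equal to $\gamma$ there, then $N-\frac{\gamma}{t}\delta$ would be a homogeneous element of $B$ vanishing on $Q_t$. The scalar multiples of $Q_t$ cover $\Spec B$, so this element would be zero. This contradicts Proposition \ref{p:suspension}, and the claim holds.

Hence $N(Q_t)$ has finite complement in $\bC$. The slices $U_a$ and $V_{a'}$ meet exactly when $aa'\in N(Q_t)$. Thus any two slices $U_{a_1}$ and $U_{a_2}$ meet a common $V_{a'}$, and every $V_{a'}$ meets some $U_a$. It follows that $Y_t\setminus\{u=v=0\}$ lies in a single orbit.

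Finally, let $p=(y,0,0)\in Y_t$. Since $Y_t$ is a smooth hypersurface in $Q_t\times\bA^2$, the differential of $uv-N$ is non-zero at $p$. This means that $dN$ is non-zero on $T_yQ_t$. By Lemma \ref{l:quadric}, there is $\xi\in\Xi$ with $\xi(N)(y)\neq0$. Then $\xi'(v)$ does not vanish at $p$, so the corresponding action moves $p$ to a point of $Y_t$ with $v\neq0$.
\end{proof}

\subsection{The open orbit}

\begin{prop}\label{p:open}
If $W$ has at least two singular points, then $\SAut(\hX)$ has an open orbit that contains $\hX\setminus\{\delta_w=0\}$ for every $[w]\in\Sing W$.
\end{prop}

\begin{proof}
Let $[w]\neq[w']$ be singular points of $W$, and let $s\in\bC^\times$. Suppose that $\delta_{w'}$ takes a constant value $\gamma$ on $\{\delta_w=s\}\subset\hX$. By homogeneity, $\delta_{w'}=\frac{\gamma}{s}\delta_w$ on the dense set $\{\delta_w\neq0\}$, which contradicts Lemma \ref{l:prime}. So $\delta_{w'}$ is not constant on $\{\delta_w=s\}$.

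The level set $\{\delta_w=s\}$ is irreducible. Indeed, in the notation of Proposition \ref{p:suspension}, it has pure dimension four, its open subset $\{u\neq0\}\simeq Q_s\times\bG_m$ is irreducible, and the complement $\{u=N=0\}$ has dimension at most three. Therefore $\{\delta_w=s\}$ meets $\{\delta_{w'}=t\}$ for all but finitely many $t$.

Thus any two non-zero level sets of $\delta_w$ meet a common non-zero level set of $\delta_{w'}$. By Proposition \ref{p:level}, the open set $\{\delta_w\neq0\}$ lies in a single orbit $O$. This orbit is open, as it is the union of the translates of $\{\delta_w\neq0\}$. Since $\hX$ is irreducible, there is only one open orbit, so $O$ does not depend on $w$.
\end{proof}

\section{The family of fourfolds containing a plane}\label{s:family}

In this section, we check that the pairs $(X,\Pi)$ studied above exist and describe the general one. We then prove the remaining results of the introduction.

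\subsection{General pairs}
Let $\cP$ be the affine space of all pairs $(M,q)$ as in \eqref{e:equations}. Each point of $\cP$ defines a subscheme of $\bP^7$ containing $\Pi=\{y=0\}$. Every pair $(X,\Pi)$ arises in this way, and a \emph{general pair} is one defined by a general point of $\cP$.

\begin{expl}\label{e:hankel}
Let $M$ be the Hankel matrix $(y_{i+j-1})_{1\leq i,j\leq3}$ in coordinates $y_1,\ldots,y_5$. The coefficients of the linear form $\lambda M(y)x$ are those of the polynomial
\[
(\lambda_1+\lambda_2T+\lambda_3T^2)(x_1+x_2T+x_3T^2).
\]
Hence $M$ satisfies \eqref{e:star}.
\end{expl}

\begin{prop}\label{p:general}
A general point $(M,q)\in\cP$ satisfies the following.
\begin{enumerate}
\item The scheme $X$ defined by \eqref{e:equations} is a smooth fourfold.
\item The cubic $W$ has six singular points, and they span $\bP^4$.
\item If $\rk M(w)=1$, then $q(w)\notin\im M(w)$.
\end{enumerate}
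\end{prop}

\begin{proof}
Condition \eqref{e:star} is open in $M$, and it holds for some $M$ by Example \ref{e:hankel}. So a general $X$ is smooth of dimension four along $\Pi$. For a point $p\in\bP^7\setminus\Pi$, the condition $p\in X$ consists of three independent linear conditions on $\cP$. Thus
\[
\{(M,q,p)\in\cP\times(\bP^7\setminus\Pi)\mid p\in X\}
\]
is a vector bundle over $\bP^7\setminus\Pi$, and it is smooth of dimension $\dim\cP+4$. Generic smoothness of its projection to $\cP$ gives (1).

For general $M$, the projectivized image of $M$ is a general $\bP^4\subset\bP^8$. The Segre fourfold is irreducible and non-degenerate of degree six. Hence it meets this $\bP^4$ in six points that span it; see \cite[Proposition 18.10]{Har92}. Now (2) follows from Proposition \ref{p:cubic}.

For such an $M$ and each of the six points $[w]$, the condition $q(w)\in\im M(w)$ imposes two independent linear conditions on $q$. So the locus where (3) fails is constructible and not dense in $\cP$.
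\end{proof}

\begin{rem}
The nets of quadrics in $\bP^7$ form a Grassmannian of dimension $3\cdot33=99$. The pairs consisting of a plane and a net of quadrics containing it form an irreducible variety of dimension $15+3\cdot27=96$.

A smooth $X$ contains only finitely many planes. Indeed, the normal bundle $\cN$ of $\Pi$ in $X$ is the kernel of a surjection $\cO_\Pi(1)^{5}\to\cO_\Pi(2)^{3}$. It has rank two and determinant $\cO_\Pi(-1)$, so $\cN\simeq\cN^\vee(-1)$ is the cokernel of an injection $\cO_\Pi(-3)^3\to\cO_\Pi(-2)^5$. Hence $H^0(\cN)=0$. Therefore the fourfolds in Theorem \ref{t:cylinder} form an irreducible family of codimension $3$.
\end{rem}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t:orbit}]
By Proposition \ref{p:open}, there is an open orbit $O$ with
\begin{equation}\label{e:complement}
\hX\setminus O\subset\bigcap_{[w]\in\Sing W}\{\delta_w=0\}.
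\end{equation}
Statement (1) follows from Theorem \ref{t:AFKKZ}. By Lemma \ref{l:prime}, the right side of \eqref{e:complement} lies in the intersection of two distinct prime divisors. This gives (2).

Assume that $\Sing W$ spans $\bP^4$, and let $(x,y)\in\hX\setminus O$. The forms $\delta_w$ in \eqref{e:complement} span the space of first partial derivatives of $\Delta$. So $\rk M(y)\leq1$ by Proposition \ref{p:cubic}(2). If $M(y)=0$, then $y=0$ and $(x,y)\in\hPi$. Otherwise $\ker M(y)$ has dimension two. For $s\in\bC$ and $k\in\ker M(y)$, we have
\[
M(sy)(sx+k)+q(sy)=s^2\big(M(y)x+q(y)\big)=0.
\]
Hence $(x,y)$ and $\ker M(y)\oplus0$ span the cone over a plane of $X$ that meets $\Pi$ in a line. This proves (3).

Finally, let $(X,\Pi)$ be general. By Proposition \ref{p:general}(2), the singular points of $W$ span $\bP^4$, so the previous paragraph applies. A point $(x,y)\in\hX$ satisfies $q(y)=-M(y)x\in\im M(y)$. Thus the case $\rk M(y)=1$ is excluded by Proposition \ref{p:general}(3), and $\hX\setminus O\subset\hPi$.
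\end{proof}

\begin{proof}[Proof of Corollary \ref{c:deformation}]
Take the universal family of smooth complete intersections of three quadrics in $\bP^7$. Its base is open in a Grassmannian and so is irreducible. A very general fiber is irrational by Theorem \ref{t:HPT}, so (1) follows from Theorem \ref{t:criterion}. Statement (2) follows from Proposition \ref{p:general} and Theorems \ref{t:cylinder} and \ref{t:orbit}.
\end{proof}

\begin{thebibliography}{AFKKZ13}

\bibitem[AFKKZ13]{AFKKZ13}
I.~Arzhantsev, H.~Flenner, S.~Kaliman, F.~Kutzschebauch, and M.~Zaidenberg,
\emph{Flexible varieties and automorphism groups},
Duke Math. J. \textbf{162} (2013), 767--823.

\bibitem[AKZ12]{AKZ12}
I.~Arzhantsev, K.~Kuyumzhiyan, and M.~Zaidenberg,
\emph{Flag varieties, toric varieties, and suspensions: three instances of infinite transitivity},
Sb. Math. \textbf{203} (2012), 923--949.

\bibitem[CPPZ21]{CPPZ21}
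I.~Cheltsov, J.~Park, Yu.~Prokhorov, and M.~Zaidenberg,
\emph{Cylinders in Fano varieties},
EMS Surv. Math. Sci. \textbf{8} (2021), 39--105.

\bibitem[Har92]{Har92}
J.~Harris,
\emph{Algebraic geometry: a first course},
Graduate Texts in Mathematics 133, Springer, 1992.

\bibitem[HHT22]{HHT22}
N.~T.~A.~Hang, M.~Hoff, and H.~L.~Truong,
\emph{On cylindrical smooth rational Fano fourfolds},
J. Korean Math. Soc. \textbf{59} (2022), 87--103.

\bibitem[HPT18]{HPT18}
B.~Hassett, A.~Pirutka, and Yu.~Tschinkel,
\emph{Intersections of three quadrics in $\bP^7$},
Surveys in Differential Geometry \textbf{22}, International Press, 2018, 259--274.

\bibitem[HT22]{HT22}
M.~Hoff and H.~L.~Truong,
\emph{Flexibility of affine cones over Mukai fourfolds of genus $g\geq7$},
arXiv:2208.09109.

\bibitem[KPZ13]{KPZ13}
T.~Kishimoto, Yu.~Prokhorov, and M.~Zaidenberg,
\emph{$\bG_a$-actions on affine cones},
Transform. Groups \textbf{18} (2013), 1137--1153.

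\bibitem[KPZ14]{KPZ14}
T.~Kishimoto, Yu.~Prokhorov, and M.~Zaidenberg,
\emph{Affine cones over Fano threefolds and additive group actions},
Osaka J. Math. \textbf{51} (2014), 1093--1112.

\bibitem[KZ99]{KZ99}
S.~Kaliman and M.~Zaidenberg,
\emph{Affine modifications and affine hypersurfaces with a very transitive automorphism group},
Transform. Groups \textbf{4} (1999), 53--95.

\bibitem[Muk89]{Muk89}
S.~Mukai,
\emph{Biregular classification of Fano $3$-folds and Fano manifolds of coindex $3$},
Proc. Nat. Acad. Sci. U.S.A. \textbf{86} (1989), 3000--3002.

\bibitem[PZ16]{PZ16}
Yu.~Prokhorov and M.~Zaidenberg,
\emph{Examples of cylindrical Fano fourfolds},
Eur. J. Math. \textbf{2} (2016), 262--282.

\bibitem[PZ17]{PZ17}
Yu.~Prokhorov and M.~Zaidenberg,
\emph{New examples of cylindrical Fano fourfolds},
Adv. Stud. Pure Math. \textbf{75} (2017), 443--463.

\bibitem[PZ18]{PZ18}
Yu.~Prokhorov and M.~Zaidenberg,
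\emph{Fano--Mukai fourfolds of genus $10$ as compactifications of $\bC^4$},
Eur. J. Math. \textbf{4} (2018), 1197--1263.

\bibitem[PZ20]{PZ20}
Yu.~Prokhorov and M.~Zaidenberg,
\emph{Affine cones over Fano--Mukai fourfolds of genus $10$ are flexible},
arXiv:2005.12092.

\end{thebibliography}

\end{document}
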